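\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Dynamical localization and SULE]{Dynamical localization and SULE for eigenvalues of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in dimensions one and two and with no assumption on multiplicities, when dynamical localization yields a basis of semi-uniformly localized eigenfunctions (SULE). In dimension one it always does. In dimension two it does if and only if every eigenprojection has zero Hall index. In every dimension $d\ge3$ we give counterexamples in which all multiplicities are finite.
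\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a self-adjoint operator on $\mathrm L^2(\R^d)$ or $\ell^2(\Z^d)$. This note is concerned with recovering well localized eigenfunctions of $H$ from dynamical localization when the eigenvalues are degenerate.

Del Rio, Jitomirskaya, Last and Simon \cite{DRJLS} introduced \emph{semi-uniformly localized eigenfunctions} (SULE) and showed that they imply a semi-uniform form of dynamical localization (DL). They proved the converse for simple spectrum and left the degenerate case open. Germinet and Taarabt \cite{GT} sorted these and related properties into classes. Their Theorem~2.7(ii) states that (DL) and (SULE) are equivalent when all multiplicities are finite, and the Landau Hamiltonian shows that the equivalence may fail otherwise. Their proof extracts one eigenfunction at a time. As in other constructions for finite rank projections \cite{EGS,DEF}, the constants deteriorate with the rank. Since (SULE) requires constants that do not depend on the eigenvalue, the argument covers \emph{bounded} multiplicities.

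For a single projection whose kernel decays \emph{uniformly}, the question is that of the existence of generalized Wannier bases. These exist in dimension one \cite{Ki,NN}. In dimension two they force the Chern number to vanish \cite{MMP}. After partial results such as \cite{LS}, Bols \cite{Bo} recently proved the converse for exponentially local projections on $\Z^2$, using Lin's theorem on almost commuting matrices. These results do not settle the semi-uniform problem. There, the kernel near a point $u$ starts to decay only beyond a distance $\ell(u)$, of which we know nothing but $\ell(u)=o(|u|)$. Rescaling a uniform theorem would give tails $\e^{-|x-u|/\ell(u)}$, whereas (SULE) asks for a decay rate independent of $u$. In units of $\ell(u)$ the projection has essentially finite range, and the basis must have essentially compact support. For exactly finite range projections such bases were constructed in dimension one in \cite{SHR}.

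We prove that in dimension one (DL) and (SULE) are always equivalent. In dimension two the Hall index of the eigenprojections is the only obstruction, so the equivalence holds in particular for finite multiplicities of arbitrary growth. In both cases the exponent of the subexponential decay is preserved, and exponential (DL) gives exponential (SULE). The quantitative form of the result contains the existence theorem of \cite{Bo}. In dimensions $d\ge3$ we show that finite multiplicity is not sufficient, so that \cite[Theorem~2.7(ii)]{GT} does not hold there as stated.

The two-dimensional proof borrows its outline from Friis and R\o rdam's proof of Lin's theorem \cite{FR}: one opens holes by a polar decomposition and retracts onto a grid. The new ingredient is Proposition~\ref{sectors}. It opens a hole of size $O(\ell)$ with an error that is a power of the original tails. It rests on an iteration which raises the accuracy while keeping the \emph{rank} of the defect bounded.

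Section~\ref{results} contains the definitions and statements, Section~\ref{proofs} the proofs for $d\le2$, and Section~\ref{counter} the counterexamples. Two technical lemmas are proved in Appendix~A.

\section{Main results}\label{results}

The Hilbert space is $\mathrm L^2(\R^d)$ or $\ell^2(\Z^d)$, possibly with values in $\mathbb C^n$. We write $|x|$ for the Euclidean norm, $\chi_X$ for the indicator of $X\subset\R^d$, and $\chi_x$ for that of the unit cube centered at $x\in\Z^d$. The Hilbert--Schmidt norm is $\norm{\cdot}_2$. Projections are orthogonal, and $\one(A>\theta)$ denotes a spectral projection of $A$.

Let $\E$ be a set of eigenvalues of $H$, with eigenprojections $P_E$, and let $P_\E=\sum_{E\in\E}P_E$. As in \cite{GT} we assume that, for some $\kappa>d/2$,
\begin{equation}\label{trace}
\tr\{\langle x\rangle^{-\kappa}P_\E\langle x\rangle^{-\kappa}\}<\infty,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
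\end{equation}
This is automatic on the lattice. Fix $\zeta\in(0,1]$. Each property below means that there is $\sigma>0$ such that, for every $\eps>0$, the bound holds for all $x,u\in\Z^d$ with some constant $C_\eps$:
\begin{align}
\sup_t\norm{\chi_x\e^{-itH}P_\E\chi_u}_2&\le C_\eps\,\e^{\eps|u|^\zeta}\e^{-\sigma|x-u|^\zeta},\tag{DL}\\
\sup_{E\in\E}\norm{\chi_xP_E\chi_u}_2&\le C_\eps\,\e^{\eps|u|^\zeta}\e^{-\sigma|x-u|^\zeta},\tag{SULP}\\
\norm{\chi_x\phi}&\le C_\eps\,\e^{\eps|x_\phi|^\zeta}\e^{-\sigma|x-x_\phi|^\zeta}.\tag{SULE}
\end{align}
In (SULE), $\phi$ runs over some orthonormal basis of $\Ran P_\E$ made of eigenfunctions. The basis and the centers $x_\phi$ do not depend on $\eps$, and $C_\eps$ does not depend on $\phi$. Dynamical localization in an interval $I$, as defined in \cite{GT} with smooth energy cutoffs, gives (SULP) whenever $\E$ lies in a compact subset of the interior of $I$.

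For $d=2$ let $w$ be multiplication by $(x_1+ix_2)/|x|$, with $w(0)=1$. The \emph{Hall index} of a projection $P$ is the Fredholm index
\[
\ind P=\operatorname{index}\big(PwP:\Ran P\to\Ran P\big),
\]
see \cite{ASS,BES}. It is well defined for the projections considered here (Lemma~\ref{basic}), and it vanishes if $P$ has finite rank.

\begin{theorem}\label{main}
Assume \eqref{trace} and fix $\zeta\in(0,1]$. The multiplicities are arbitrary.
\begin{enumerate}
\item[(i)] If $d=1$, then {\rm(DL)}, {\rm(SULP)} and {\rm(SULE)} are equivalent.
\item[(ii)] If $d=2$, then
\[
\mathrm{(SULE)}\iff \mathrm{(DL)}\ \text{ and }\ \ind P_E=0\ \text{ for all }E\in\E,
\]
and {\rm(DL)} may be replaced by {\rm(SULP)}. In particular the three properties are equivalent if all multiplicities are finite.
\end{enumerate}
\end{theorem}

The restriction on the dimension cannot be removed.

\begin{theorem}\label{false}
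Let $d\ge3$ and $I=(0,\frac14)$. On each of $\mathrm L^2(\R^d)$ and $\ell^2(\Z^d)$ there is a self-adjoint operator with dense pure point spectrum in $I$, whose set $\E$ of eigenvalues in $I$ has the following properties. All multiplicities are finite, \eqref{trace} holds, and {\rm(DL)} holds with $\zeta=1$ and $\eps=0$. But {\rm(SULE)} fails for every $\zeta\in(0,1]$.
\end{theorem}

The continuum example is a Schr\"odinger operator with bounded magnetic field, bounded potential and Dirichlet walls. The lattice example has exponentially decaying matrix elements.

Theorem~\ref{main} follows from a statement about one projection, with constants that do not depend on its rank.

\begin{theorem}\label{basis}
Let $d\in\{1,2\}$, $\sigma>0$ and $\zeta\in(0,1]$. There are $\eta,\ell_0,c,C>0$, depending only on $\sigma$ and $\zeta$, with the following property. Let $\ell:\R^d\to[\ell_0,\infty)$ be $\eta$-Lipschitz with $\ell(x)=o(|x|)$. Let $P$ be a projection such that, for all $x,u\in\Z^d$,
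\begin{equation}\label{local}
\tr\{\chi_uP\chi_u\}\le\e^{\eta\ell(u)^\zeta},\qquad
\norm{\chi_xP\chi_u}_2\le\e^{-\sigma|x-u|^\zeta}\ \text{ if }|x-u|\ge\ell(u).
\end{equation}
If $d=2$, assume $\ind P=0$. Then $\Ran P$ has an orthonormal basis whose elements satisfy
\begin{equation}\label{goal}
\norm{\chi_x\phi}\le\e^{C\ell(x_\phi)^\zeta}\,\e^{-c|x-x_\phi|^\zeta}\qquad(x\in\Z^d)
\end{equation}
for suitable centers $x_\phi$.
\end{theorem}

\begin{remark}
(i) By \cite[Theorem~2.3]{GT}, {\rm(SULE)} may be replaced in Theorems~\ref{main} and~\ref{false} by the eigenfunction correlation bound {\rm(SUDEC)}.

(ii) For constant $\ell$ and $\zeta=1$, Theorem~\ref{basis} gives the exponentially localized Wannier bases of \cite{Bo}, now also in the continuum. The choice $\ell(u)=C(\log(R+|u|))^{1/\zeta}$, with $R$ large, shows that a polynomial prefactor in {\rm(SULP)} gives a polynomial prefactor in {\rm(SULE)}.

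(iii) One may take $H=P$ and $\E=\{1\}$ in Theorem~\ref{main}. Thus a Fermi projection on $\Z^2$ satisfying the bound in {\rm(SULP)}, as is typical in a mobility gap, has a semi-uniformly localized basis exactly when its Hall index vanishes. That localized states carry no Hall current is a known principle \cite{BES,GKS,MMP}; the new direction is the converse.

(iv) We do not preserve the rate $\sigma$. For $d\ge3$ we do not determine the growth of multiplicities at which the equivalence breaks down. In our examples they grow like the square of the distance to the origin.
\end{remark}

\section{Proofs}\label{proofs}

Let $\Sm(\nu,\tau)$ be the set of sums of an operator of rank at most $\nu$ and an operator of norm at most $\tau$. Both parameters add under sums and are unchanged under adjoints. Multiplication by $Y$ multiplies $\tau$ by $\norm Y$. An element of $\Sm(\nu,\tau)$ has norm at most $\tau$ on a subspace of codimension at most $\nu$. Hence, if it is self-adjoint, both summands can be chosen self-adjoint.

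The following lemma is proved in Appendix~A. We write $\alpha\sim\beta$ for adjacent vertices of a graph.

\begin{lemma}\label{commute}
Let $A_\alpha$ be self-adjoint contractions indexed by a graph of degree at most $4$ with no cycle of length $3$ or $4$. Fix $\alpha$. Suppose that $\Sm(r,\tau)$ contains
\[
A_\gamma A_{\gamma'}\quad(\gamma\ne\gamma',\ \gamma\not\sim\gamma')\qquad\text{and}\qquad A_\gamma\Big(1-A_\gamma-\sum_{\beta\sim\gamma}A_\beta\Big)
\]
for all $\gamma,\gamma'$ within distance $2$ of $\alpha$. Then $[A_\alpha,A_\beta]\in\Sm(Cr,C\tau)$ for $\beta\sim\alpha$, with an absolute constant $C$.
\end{lemma}

\subsection{Cutting a projection into sectors}

Let $k=8n$ with $n\ge8$ even, let $\omega=\e^{2\pi i/k}$, and let $|i-j|$ be the cyclic distance on $\Z_k$. In this subsection constants depend only on $k$. In the application, the $\pi_j$ below are the indicators of $k$ angular sectors and $\pi$ is that of a disc around their apex.

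\begin{proposition}\label{sectors}
There are $M\in\mathbb N$ and $\tau_0>0$ with the following property. Let $(\pi_j)_{j\in\Z_k}$ be projections with sum $1$, and let $\pi$ be a projection commuting with them. Let $P$ be a projection, $r\ge0$ an integer and $0<\tau\le\tau_0$. Assume that
\begin{enumerate}
\item[(a)] $\norm{\pi_i(1-\pi)P\pi_j}\le\tau$ for $|i-j|\ge2$, and $P\pi\in\Sm(r,\tau)$;
\item[(b)] $U=\sum_j\omega^jP\pi_jP$ is Fredholm of index zero on $\K=\Ran P$.
\end{enumerate}
Let $\mathcal A\perp\K$ be a subspace with $Mr\le\dim\mathcal A<\infty$. Then $\K\oplus\mathcal A$ is the orthogonal sum of the ranges of projections $(Q_j)_{j\in\Z_k}$ such that
\begin{equation}\label{sectorbound}
\norm{\pi_i(1-\pi)PQ_j}\le\tau^{1/300}\qquad\text{for }|i-j|\ge25 .
\end{equation}
\end{proposition}

We work on $\K$ and put $a_j=P\pi_jP$. We say that $X\equiv Y$ \emph{with error} $\delta$ if $X-Y\in\Sm(Cr,C\delta)$. By (a) and Lemma~\ref{commute} we have, with error $\tau$,
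\begin{equation}\label{cycle}
a_ia_j\equiv0\quad(|i-j|\ge2),\qquad [a_i,a_j]\equiv0\quad(\text{all }i,j).
\end{equation}
Group the indices into blocks $\{8e,\dots,8e+7\}$, $e\in\Z_n$. Let $a$ be the sum of the $a_j$ over the blocks with $e$ even, and set
\[
T_e=a_{8e-1}+a_{8e},\qquad b_e=a_{8e-4}+\dots+a_{8e+3}.
\]
Thus $T_e$ sits on the interface between two blocks, and $\sum_eb_e=1$. From \eqref{cycle}, with error $\tau$,
\begin{equation}\label{rel}
b_eT_{e'}\equiv\delta_{ee'}T_e,\qquad b_e\,a(1-a)\equiv a_{8e-1}a_{8e}\equiv T_e\,a_{8e-1}a_{8e}.
\end{equation}

We want to turn $a$ into a projection by changing it only along the interfaces. A projection $Q$ on $\K$ is called a \emph{$(\nu,\lambda)$-cut} if there are self-adjoint operators $Z_e$ such that
\begin{equation}\label{cut}
Q-A\in\Sm(\nu,\lambda),\qquad A=a+\sum_eT_eZ_eT_e,\qquad\norm{Z_e}\le\lambda^{-3}.
\end{equation}
The index is used only to produce a cut of fixed accuracy.

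\begin{lemma}\label{start}
For each $\lambda\in(0,1)$ there are $C_\lambda,\tau_\lambda>0$ such that a $(C_\lambda r,\lambda)$-cut exists whenever $\tau\le\tau_\lambda$.
\end{lemma}

\begin{proof}
By (b), $U=V|U|$ with $V$ unitary. Define continuous functions $f_j$ on the unit circle as follows. At the radial projection of $(1-t)\omega^j+t\omega^{j+1}$, $0\le t\le1$, put $f_j=1-t$, $f_{j+1}=t$, and let the other $f_i$ vanish. We claim that for each $\delta>0$ there is $C_\delta$ such that, if $\tau$ is small enough in terms of $\delta$,
\begin{equation}\label{soft}
a_j-f_j(V)\in\Sm(C_\delta r,\delta)\qquad(j\in\Z_k).
\end{equation}

Otherwise there are $\delta$ and a sequence of data with $\tau_m\to0$ for which \eqref{soft} fails with $m$ in place of $C_\delta$. Consider the $C^*$-algebra of bounded sequences $(X_m)$, $X_m\in B(\K_m)$. The sequences such that for every $\delta'>0$ there is $C$ with $X_m\in\Sm(Cr_m,\delta')$ for all large $m$ form a closed ideal. By \eqref{cycle}, the images of the $a_j$ in the quotient are commuting positive elements with sum $1$, and $a_ia_j=0$ for $|i-j|\ge2$. At each point of their joint spectrum, $U=(1-t)\omega^j+t\omega^{j+1}$ for some $j$, where $t=a_{j+1}=1-a_j$. So in the quotient $U$ is invertible, $V=U|U|^{-1}$ and $a_j=f_j(V)$. This contradicts the choice of the sequence.

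Let $f$ be the sum of the $f_j$ over the even blocks, and $Q=\one(f(V)>\frac12)$. The function $\one_{f>1/2}-f$ vanishes outside the arcs from $\omega^{8e-1}$ to $\omega^{8e}$, and $t_e=f_{8e-1}+f_{8e}$ equals $1$ on the $e$-th arc. Hence $\one_{f>1/2}-f=\sum_et_ez_et_e$ with real Borel functions $|z_e|\le1$. Take $Z_e=z_e(V)$ and apply \eqref{soft} with $\delta=\lambda/C$.
\end{proof}

The next lemma is the main step. It uses the fact, familiar from matrices with displacement structure \cite{BT}, that a rational function of degree $p$ multiplies the rank of a commutator by at most $p$. We cut the spectrum very close to $0$, where a degree independent of $\lambda$ is enough.

\begin{lemma}\label{improve}
There are $C_1$ and $\lambda_0\in(0,1)$ such that, if $\lambda\le\lambda_0$, $\tau\le\lambda^{100}$ and a $(\nu,\lambda)$-cut exists, then a $(\nu/2+C_1r,\lambda^{20})$-cut exists.
\end{lemma}

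\begin{proof}
Let $A$ be as in \eqref{cut}, so $\norm A\le C\lambda^{-3}$. Up to a self-adjoint operator of rank at most $\nu$, $A$ is within $\lambda$ of a projection. Its spectrum in $\{\lambda<|t|\le\lambda^{1/2}\}$ therefore consists of at most $2\nu$ eigenvalues, counted with multiplicity. Put $K=4(n+1)$ and split this set into $K$ windows of equal logarithmic width. We find $\theta\in[\lambda,\lambda^{1/2}]$ such that the window
\[
\theta\lambda^{1/(4K)}<|t|\le\theta\lambda^{-1/(4K)}
\]
contains at most $2\nu/K$ eigenvalues. The new cut is $Q'=\one(|A|>\theta)$.

Let $p=100K$ and $g(t)=t^p/(t^p+\theta^p)$. Outside the window, $|g(t)-\one_{|t|>\theta}|\le\lambda^{25}$. Also $|1-g(1)|\le\lambda^{50}$. Let $z$ run over the roots of $z^p=-\theta^p$, which satisfy $|z|\le\frac12$ and $|\operatorname{Im}z|\ge\lambda/p$. Since $g(t)=\frac1p\sum_z\frac t{t-z}$, we have
\[
g(t)-g(1)t=\frac1p\sum_z\frac1{1-z}\,\frac{t(1-t)}{t-z}.
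\]
It follows that
\begin{equation}\label{partial}
Q'-A-\frac1p\sum_z\frac{G_z}{1-z}\in\Sm(2\nu/K,\,C\lambda^{25}),
\end{equation}
where
\[
G_z=A(1-A)(A-z)^{-1}=1-z-A+z(1-z)(A-z)^{-1}.
\]

Let $\Pi_e=\one(T_e>\lambda^{28})$. We show that, with error $\lambda^{21}$,
\begin{equation}\label{three}
[G_z,b_e]\equiv0,\qquad(1-\Pi_e)b_eG_z\equiv0,\qquad\Pi_e(1-b_e)G_z\equiv0 .
\end{equation}
By \eqref{cycle} and \eqref{rel}, $[A,b_e]\equiv0$ with error $\lambda^{-3}\tau$. Note that the rank here is $O(r)$ whatever the $Z_e$ are. The second formula for $G_z$ gives the first relation, with error $\lambda^{-5}\tau$. Next, with error $\lambda^{-6}\tau$,
\[
b_eA(1-A)\equiv T_e\big(a_{8e-1}a_{8e}-aZ_eT_e+Z_eT_e(1-A)\big).
\]
The bracket has norm $O(\lambda^{-6})$, while $\norm{(1-\Pi_e)T_e}\le\lambda^{28}$ and $\norm{(A-z)^{-1}}\le p/\lambda$. This gives the second relation. The third follows from $T_e(1-b_e)\equiv0$, $\norm{\Pi_eT_e^{-1}}\le\lambda^{-28}$ and $\norm{G_z}\le C\lambda^{-3}$.

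By \eqref{three}, $b_eG_z\equiv\Pi_eb_eG_z\equiv\Pi_eG_z$. Replacing $z$ by $\bar z$ and taking adjoints gives $G_zb_e\equiv G_z\Pi_e$. Therefore
\[
\Pi_eG_z\Pi_e\equiv\Pi_eG_zb_e\equiv\Pi_eb_eG_z\equiv b_eG_z .
\]
Put $\Phi(X)=X-\sum_e\Pi_eX\Pi_e$. Summing over $e$ shows that $\Phi(G_z)\equiv0$ with error $\lambda^{21}$. The map $\Phi$ multiplies ranks and norms by at most $n+1$. Hence, by \eqref{partial}, the operator $A'=A+\sum_e\Pi_e(Q'-A)\Pi_e$ satisfies
\[
Q'-A'=\Phi(Q'-A)\in\Sm(\nu/2+Cr,\,C\lambda^{21}).
\]
Finally $A'=a+\sum_eT_eZ'_eT_e$ with $\norm{Z'_e}\le\lambda^{-3}+C\lambda^{-3}\lambda^{-56}$. For small $\lambda$ this is at most $\lambda^{-60}$, and $C\lambda^{21}\le\lambda^{20}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sectors}]
Take $\tau_0\le\min(\tau_{\lambda_0},\lambda_0^{100})$. Start from Lemma~\ref{start} with $\lambda=\lambda_0$ and apply Lemma~\ref{improve} as long as $\tau\le\lambda^{100}$. The rank never exceeds $\max(C_{\lambda_0},2C_1)r$. We end with a $(Cr,\lambda)$-cut $Q$, where $\tau^{1/5}\le\lambda<\tau^{1/100}$. From now on $\equiv$ is meant with error $\lambda$.

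Since $\lambda^{-3}\tau\le\lambda$, we have $[Q,b_e]\equiv0$. Moreover, for $i\in\{8e+3,8e+4\}$ we have $Qa_i\equiv0$ if $e$ is odd and $(1-Q)a_i\equiv0$ if $e$ is even. Put
\[
\rho_e=Q(b_e+b_{e+1})\quad(e\text{ even}),\qquad\rho_e=(1-Q)(b_e+b_{e+1})\quad(e\text{ odd}).
\]
Then $\sum_e\rho_e=1$, $\rho_e^*\equiv\rho_e$, and $\rho_e\rho_{e'}\equiv0$ for $e\ne e'$. For $e'=e+2$ the last relation uses $(b_e+b_{e+1})(b_{e+2}+b_{e+3})\equiv a_{8e+11}a_{8e+12}$.

The self-adjoint operator $B=\sum_{e=0}^{n-1}e\operatorname{Re}\rho_e$ thus satisfies $(B-e)\rho_e\equiv0$. Partition $\R$ according to the nearest point of $\{0,\dots,n-1\}$, and let $F_e$ be the corresponding spectral projections of $B$. For $e'\neq e$ we have $\norm{F_e(B-e')^{-1}}\le2$, so $F_e\rho_{e'}\equiv0$. Hence $F_ea_i\equiv F_e\rho_ea_i\equiv0$ when $|i-8e|\ge13$. There are therefore projections $F'_e\le F_e$, with $F_e-F'_e$ of rank at most $Cr$, such that
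\begin{equation}\label{good}
\norm{\pi_iF'_e}^2=\norm{F'_ea_iF'_e}\le C\lambda\qquad(|i-8e|\ge13).
\end{equation}
The projection $R=P-\sum_eF'_e$ has rank at most $Cr$. If $|i-j|\ge25$, then \eqref{good} applies to $i$ or to $j$ for each $e$. Together with (a) this gives
\begin{equation}\label{rest}
\norm{\pi_i(1-\pi)R\pi_j}\le C\lambda^{1/2}\qquad(|i-j|\ge25).
\end{equation}

We dispose of $\mathcal R=\Ran R$ by a Naimark dilation. The map $\xi\mapsto((R\pi_jR)^{1/2}\xi)_j$ is an isometry of $\mathcal R$ into $\mathcal R^k$. If $M$ is large, it extends to a unitary from $\mathcal R\oplus\mathcal A'$ onto $\mathcal R^k$, for some subspace $\mathcal A'\subset\mathcal A$. Let $N_j$ be the pullback of the $j$-th coordinate projection. Then $PN_jP=R\pi_jR$, so $\norm{YPN_j}=\norm{YR\pi_j}$ for every $Y$. Define $Q_j$ as $N_j$, plus $F'_e$ if $j=8e$, plus the projection onto $\mathcal A\ominus\mathcal A'$ if $j=0$. By \eqref{good} and \eqref{rest}, the left side of \eqref{sectorbound} is at most $C\tau^{1/200}$.
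\end{proof}

\subsection{An almost commuting partition of unity}

Let $P$ and $\ell$ be as in Theorem~\ref{basis}. We choose, in this order, large absolute constants $k$ and $N$, a small $\eta$, and a large $\ell_0$. The constants $c,C$ may depend on $\sigma,\zeta,k,N$, but not on $\eta$ or $\ell_0$. An operator is \emph{negligible at $y$} if its norm is at most $C\e^{-c\ell(y)^\zeta}$. Two sets $X,Y$ are \emph{separated at $y$} if
\[
|x-u|\ge2\ell(y)+2\eta(|x-y|+|u-y|)\qquad(x\in X,\ u\in Y).
\]
For $d=2$, let $S_j(z)$, $j\in\Z_k$, be the partition of the plane into equal sectors with apex $z$ and bisectors in the directions $\omega^j$. The next lemma uses \eqref{local} but not the vanishing of the index. It is proved in Appendix~A.

\begin{lemma}\label{basic}
{\rm(i)} If $X,Y$ are separated at some point, then $\norm{\chi_XP\chi_Y}\le\e^{-\sigma\dist(X,Y)^\zeta/5}$.

{\rm(ii)} If $d=2$, then $PwP$ is Fredholm on $\Ran P$. For every $z$, so is $\sum_j\omega^jP\chi_{S_j(z)}P$, with the same index.
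\end{lemma}

We first show that the auxiliary space $\mathcal A$ can be found inside $\Ran P$.

\begin{lemma}\label{hole}
Let $d=2$. There is $N_1$, depending only on $k$, with the following property. For $y\in\R^2$, let $D$ be the disc with center $y$ and radius $N_1\ell(y)$. There are $z\in D$ and projections $Q_j$ with sum $P$ such that $\chi_{S_i(z)\setminus D}Q_j$ and $\chi_{S_i(z)\setminus D}P\chi_{S_j(z)}$ are negligible at $y$ for $|i-j|\ge25$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(y)$ and $\tau=\e^{-\sigma\ell^\zeta/5}$. For $0\le m\le2M$, let $\Lambda_m\subset\Lambda'_m$ be the discs of radii $k\ell$ and $2k\ell$ centered at $z_m=y+(mk^3\ell,0)$. Choose $N_1$ so that they all lie in $D$. The projection $\Pi_m=\one(P\chi_{\Lambda_m}P>\tau)$ has finite rank $r_m$, and $P\chi_{\Lambda_m}\in\Sm(r_m,\tau^{1/2})$. We can write $\Pi_m=P\chi_{\Lambda_m}Y$ with $\norm Y\le\tau^{-1/2}$, so Lemma~\ref{basic}(i) gives
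\begin{equation}\label{supply}
\norm{(1-\chi_{\Lambda'_m})\Pi_m}\le\tau^{1/2}.
\end{equation}

Pick an index with minimal $r_m$, and call its rank, center and smaller disc $r$, $z$ and $\Lambda$. At least $M$ of the other discs $\Lambda'_m$ lie on the same side of $z$, hence in a single sector, $S_0(z)$ or $S_{k/2}(z)$. Let $\mathcal A$ be the span of the corresponding spaces $\Ran\Pi_m$, and $\Pi$ the projection onto it. By \eqref{supply} these spaces are orthogonal up to $O(\tau^{1/2})$. Thus $\dim\mathcal A\ge Mr$, and $\Pi$ is supported in the union of these discs up to an error $O(\tau^{1/2})$ in norm.

If $x\in S_i(z)\setminus\Lambda$, $u\in S_j(z)$ and $|i-j|\ge2$, then $|x-u|\ge\frac4k\max(|x-z|,|u-z|)\ge4\ell$. So these two sets are separated at $y$. It follows that $P-\Pi$ satisfies hypothesis (a) of Proposition~\ref{sectors}, with $\pi_j=\chi_{S_j(z)}$, $\pi=\chi_\Lambda$, and $C\tau^{1/2}$ in place of $\tau$. Hypothesis (b) holds by Lemma~\ref{basic}(ii), since $\Pi$ has finite rank. The proposition gives projections $Q_j$ with sum $P$. To conclude, write $Q_j=(P-\Pi)Q_j+\Pi Q_j$ and note that $(1-\chi_D)\Pi$ is negligible.
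\end{proof}

\begin{proposition}\label{partition}
Let $d\in\{1,2\}$. There are a bipartite graph of degree at most $4$, points $x_\alpha\in\R^d$ indexed by its vertices, and operators $A_\alpha\ge0$ with $\sum_\alpha A_\alpha=P$, such that the following holds with $\ell_\alpha=\ell(x_\alpha)$.
\begin{enumerate}
\item[(i)] The $x_\alpha$ are at mutual distance at least $1$, and $|x_\alpha-x_\beta|\le2N\ell_\alpha$ if $\alpha\sim\beta$.
\item[(ii)] $A_\alpha=P\chi_{X_\alpha}Y_\alpha\chi_{X_\alpha}P$, where $0\le Y_\alpha\le1$ and $X_\alpha$ lies within $2N\ell_\alpha$ of $x_\alpha$.
\item[(iii)] $A_\alpha A_\beta$ is negligible at $x_\alpha$ if $\alpha\neq\beta$ and $\alpha\not\sim\beta$.
\item[(iv)] $[A_\alpha,A_\beta]$ is negligible at $x_\alpha$ if $\alpha\sim\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tile $\R^d$ by the maximal half-open dyadic cubes $q$ whose side $s$ satisfies $s\le N\inf_q\ell$. As $N\eta$ is small, a cube with center $y$ has $0.45N\ell(y)\le s\le N\ell(y)$, and all cubes within distance $1000s$ of it have side between $s/2$ and $2s$.

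If $d=1$, the vertices are these intervals, and consecutive intervals are adjacent. Let $x_\alpha$ be the midpoint and $A_\alpha=P\chi_\alpha P$. Then (i) and (ii) are clear, and (iii) follows from Lemma~\ref{basic}(i).

Let $d=2$. The boundaries of the squares form a grid, whose nodes are the corners. Cut the grid into \emph{pieces} $\alpha$ of two kinds: the middle half of an edge, with $x_\alpha$ its midpoint, and the union of the quarters of edges at a node, with $x_\alpha$ that node. Two pieces are adjacent if they touch. This graph is bipartite, has no $4$-cycle, and satisfies (i). Near a square of side $s$, distinct non-adjacent pieces are at distance at least $s/10$.

For each square $q$, apply Lemma~\ref{hole} at its center $y$. We take $N$ so large that $D$ has radius at most $s/1000$. Let $\alpha(j)$ be the piece in which the bisector of $S_j(z)$ meets $\partial q$, and put
\[
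W_{q,\alpha}=\sum_{j:\,\alpha(j)=\alpha}\big(Q_j+(1-P)\chi_{S_j(z)}(1-P)\big),\qquad
A_\alpha=\sum_qP\chi_qW_{q,\alpha}\chi_qP .
\]
We have $W_{q,\alpha}\ge0$ and $\sum_\alpha W_{q,\alpha}=1$. This gives $\sum_\alpha A_\alpha=P$ and (ii). Let $\Omega_{q,\alpha}$ be the union of $D$ and of the sectors $S_i(z)$ such that $|i-j|<25$ for some $j$ with $\alpha(j)=\alpha$. By Lemma~\ref{hole}, $W_{q,\alpha}$ is supported in $\Omega_{q,\alpha}$ up to a negligible error. We take $k$ so large that these sectors meet $\partial q$ only within $s/1000$ of $\alpha$.

For (iii) it suffices to show that $W_{q,\alpha}\chi_qP\chi_{q'}W_{q',\beta}$ is negligible. Let first $q'\ne q$. Two points of $\Omega_{q,\alpha}\cap q$ and $\Omega_{q',\beta}\cap q'$ at distance less than $s/1000$ would be that close to $\partial q$ and $\partial q'$. They would then lie within $s/100$ of $\alpha$ and $\beta$ respectively, which is impossible. So the two sets are separated at $y$, and Lemma~\ref{basic}(i) applies. For $q'=q$, write
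\[
\chi_qP\chi_q=P-(1-\chi_q)P-\chi_qP(1-\chi_q).
\]
The first term gives $W_{q,\alpha}PW_{q,\beta}=0$, because the $Q_j$ are mutually orthogonal. The angle between the sectors of $\Omega_{q,\alpha}$ and those of $\Omega_{q,\beta}$ is bounded below. Hence $\Omega_{q,\alpha}\setminus q$ and $\Omega_{q,\beta}$ are separated at $y$, and likewise with $\alpha,\beta$ exchanged. The other two terms are thus negligible.

In both dimensions, (iv) follows from Lemma~\ref{commute} on $\Ran P$ with $r=0$. Its first hypothesis is (iii). For the second, the number of $\beta$ with $|x_\beta-x_\gamma|\le100N\ell_\gamma$ is bounded, so (iii) handles those terms. The sum of the remaining $A_\beta$ is at most $P\chi_XP$, for a set $X$ separated from $X_\gamma$ at $x_\gamma$. Its product with $A_\gamma$ therefore has norm at most $\norm{\chi_{X_\gamma}P\chi_X}$.
\end{proof}

\subsection{SULE}

\begin{proof}[Proof of Theorem~\ref{basis}]
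We work on $\Ran P$. Denote the vertices in the two classes of the bipartite graph by $m$ and $v$. By \eqref{local}, $\tr A_m\le C\ell_m^2\e^{2\eta\ell_m^\zeta}$. So there is $\theta_m\in[\frac18,\frac14]$ at distance at least $\e^{-3\eta\ell_m^\zeta}$ from the spectrum of $A_m$. Put
\[
\Pi_m=\one(A_m>\theta_m),\quad R_v=1-\sum_{m\sim v}\Pi_m,\quad B_v=R_vA_vR_v,\quad\Pi_v=\one(B_v>\tfrac12).
\]
Note that $\Pi_m$ is $A_m$ times a function of $A_m$ bounded by $8$, and similarly for $\Pi_v$ and $B_v$.

The gap gives $\norm{[\Pi_m,A_v]}\le\e^{3\eta\ell_m^\zeta}\norm{[A_m,A_v]}$, which is negligible for small $\eta$. Hence $B_v$, $R_v^2A_v$ and $A_vR_v^2$ agree up to negligible terms. By Proposition~\ref{partition}(iii), the products $\Pi_m\Pi_{m'}$ and $B_vB_{v'}$ with distinct indices are negligible, and so is $B_v\Pi_m$ if $m\not\sim v$. If $m\sim v$, then $R_v\Pi_m$ is negligible, and therefore so is $B_v\Pi_m$.

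Each of $A_\alpha$, $B_\alpha$, $\Pi_\alpha$ has the form $P\chi_XY$, with $\norm Y\le C$ and $X$ within $10N\ell_\alpha$ of $x_\alpha$. Lemma~\ref{basic}(i) thus controls everything at distance more than $100N\ell_\alpha$ from $x_\alpha$. Altogether we obtain
\begin{gather}
\norm{\chi_x\Pi_\alpha}\le\e^{C\ell_\alpha^\zeta-c|x-x_\alpha|^\zeta},\label{tail}\\
\norm{\Pi_\alpha\Pi_\beta}\le C\e^{-c\ell_\alpha^\zeta-c|x_\alpha-x_\beta|^\zeta}\qquad(\alpha\ne\beta).\label{orth}
\end{gather}
The bound \eqref{orth} also holds for $A_mA_{m'}$ and $B_vB_{v'}$.

We check that the spaces $\Ran\Pi_\alpha$ span a dense subspace. If $\xi$ is orthogonal to all of them, then $R_v\xi=\xi$ for all $v$, so
\[
\norm\xi^2=\sum_\alpha\langle\xi,A_\alpha\xi\rangle=\Big\langle\xi,\sum_mA_m(1-\Pi_m)\xi\Big\rangle+\Big\langle\xi,\sum_vB_v(1-\Pi_v)\xi\Big\rangle .
\]
The terms of the two sums have norms at most $\frac14$ and $\frac12$. By the Cotlar--Stein lemma, the sums have norms at most $\frac14+o(1)$ and $\frac12+o(1)$ as $\ell_0\to\infty$. Hence $\xi=0$.

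We finish with L\"owdin's orthogonalization \cite{Lo}, which is also used in \cite{Bo}. Let $J:\bigoplus_\alpha\Ran\Pi_\alpha\to\Ran P$ be the summation map, and write $J^*J=1+K$. For large $\ell_0$, \eqref{orth} gives
\[
\sup_\alpha\sum_\beta\e^{\frac c2|x_\alpha-x_\beta|^\zeta}\norm{K_{\beta\alpha}}\le\tfrac12 .
\]
This weighted norm is submultiplicative, and it dominates $\norm K$ since $K$ is self-adjoint. So $(1+K)^{-1/2}$ has weighted norm at most $2$. The operator $J(1+K)^{-1/2}$ is an isometry with dense range, hence unitary. Take any orthonormal basis of each $\Ran\Pi_\alpha$, and give the center $x_\alpha$ to the images $\phi$ of its elements. By \eqref{tail},
\[
\norm{\chi_x\phi}\le2\sup_\beta\exp\big(-\tfrac c2|x_\alpha-x_\beta|^\zeta+C\ell_\beta^\zeta-c|x-x_\beta|^\zeta\big).
\]
Since $\ell_\beta^\zeta\le\ell_\alpha^\zeta+\eta^\zeta|x_\alpha-x_\beta|^\zeta$, this yields \eqref{goal} once $C\eta^\zeta\le c/4$.
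\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first recall the known implications. Under \eqref{trace} and (SULE), the number of centers with $|x_\phi|\le L$ is $O(L^{2\kappa})$ \cite[Theorem~2.3 and its proof]{GT}. For $3\eps<\sigma$,
\[
\norm{\chi_x\phi}\,\norm{\chi_u\phi}\le C_\eps^2\,\e^{-\eps|x_\phi|^\zeta}\e^{3\eps|u|^\zeta}\e^{-(\sigma-3\eps)|x-u|^\zeta},
\]
and summing over $\phi$ gives (DL). Next, (DL) implies (SULP), because $P_E$ is the strong limit of the time averages of $\e^{it(E-H)}P_\E$.

Assume (SULP), with $C_\eps\ge1$, and let $h(t)=\inf_\eps(\eps t^\zeta+\log C_\eps)=o(t^\zeta)$. Then $\tr\{\chi_uP_E\chi_u\}=\sum_x\norm{\chi_xP_E\chi_u}_2^2\le C\e^{2h(|u|)}$. So every $P_E$ satisfies \eqref{local}, with $\sigma/2$ in place of $\sigma$, as soon as $\ell(u)\ge C'(1+h(|u|))^{1/\zeta}$ for a suitable $C'$. For $0<\delta\le\eta$, choose $L_\delta\ge\ell_0$ so that this lower bound is at most $\delta|u|+L_\delta$, and set
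\[
\ell(u)=\inf_{0<\delta\le\eta}(\delta|u|+L_\delta).
\]
This function is $\eta$-Lipschitz, is $o(|u|)$, and does not depend on $E$. If $d=1$, or if $d=2$ and all indices vanish, we apply Theorem~\ref{basis} to each $P_E$. Since $C\ell(x)^\zeta\le\eps|x|^\zeta+O_\eps(1)$, the union of the bases satisfies (SULE).

It remains to show that, for $d=2$, (SULE) implies $\ind P_E=0$. Write $S_j=S_j(0)$. Let $Q_j$ project onto the span of the basis vectors in $\Ran P_E$ with $x_\phi\in S_j$. For such $\phi$ and $|i-j|\ge2$, (SULE) with small $\eps$ gives $\norm{\chi_{S_i}\phi}\le C\e^{-c|x_\phi|^\zeta}$. Hence $\chi_{S_i}Q_j$ is Hilbert--Schmidt. For any mutually orthogonal projections $Q_j$, and functions $f_j$ of which at most $\mu$ are nonzero at each point, the Cauchy--Schwarz inequality gives
\begin{equation}\label{overlap}
\Big\lVert\sum_jf_jQ_j\Big\rVert\le\sqrt\mu\,\max_j\norm{f_j}_\infty .
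\end{equation}
Take $f_j=(w-\omega^j)\chi_{S_{j-1}\cup S_j\cup S_{j+1}}$. We find that $P_EwP_E-\sum_j\omega^jQ_j$ has essential norm at most $3\sqrt3\,\pi/k<1$. Since $\sum_j\omega^jQ_j$ is unitary on $\Ran P_E$, the index is zero.
\end{proof}

\section{Counterexamples}\label{counter}

In three dimensions a Landau level can be wrapped around a sphere, where it has finite degeneracy. We place such levels on larger and larger spheres. The obstruction to localized bases on a sphere is Choi's signature \cite{Ch}, which Hastings and Loring \cite{HL} related to Wannier functions.

We use the following facts on monopole harmonics \cite{WY,Ha}. Consider the line bundle of degree $N$ over the unit sphere, with its rotation invariant connection. The two lowest eigenvalues of the magnetic Laplacian are $N/2$ and $3N/2+2$. The ground space carries the representation of spin $j=N/2$, with generators $J_1,J_2,J_3$. The kernel of the ground projection has modulus $\frac{N+1}{4\pi}\cos^N(\vartheta/2)$, where $\vartheta$ is the angular distance. For a suitable orientation, the compression of the coordinate $\hat x_a$ to the ground space is $J_a/(j+1)$.

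\begin{proof}[Proof of Theorem~\ref{false}]
\emph{The operator.} Let first $d=3$. For all large $n$ put $R_n=2^n$, $N_n=R_n^2$ and $\Sigma_n=\{R_n<|x|<R_n+1\}$. Pull back the bundle of degree $N_n$ to $\Sigma_n$ by $x\mapsto\hat x=x/|x|$, and identify its sections with $\mathrm L^2(\Sigma_n)$ through a gauge with a Dirac string. The magnetic field is $N_nx/(2|x|^3)$, of strength at most $\frac12$.

Let $H_n$ be the Dirichlet magnetic Laplacian on $\Sigma_n$ plus a constant $v_n$. By separation of variables, its lowest eigenvalue $E_n$ has multiplicity $N_n+1$. Angular excitations cost at least $(N_n+2)/(R_n+1)^2\ge\frac12$, and radial ones at least $3\pi^2-\frac12$. Choose bounded $v_n$ so that the $E_n$ are distinct and form a dense subset of $I$. Let $H$ be the direct sum of the $H_n$ and of the Dirichlet operator $-\Delta+1$ outside the shells. Its spectrum in $I$ is pure point, and $\E=\{E_n\}$.

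Let $P_n=P_{E_n}$. The normalized radial ground states on $(R_n,R_n+1)$ are uniformly bounded, and $\cos(\vartheta/2)\le\e^{-\vartheta^2/8}$. Hence
\begin{equation}\label{gauss}
|P_n(x,y)|\le C\e^{-c|x-y|^2}
\end{equation}
uniformly in $n$. The shells are disjoint, so the kernel of $f(H)P_\E$ obeys the same bound whenever $|f|\le1$. This gives \eqref{trace}, and (DL) with $\zeta=1$ and $\eps=0$. For $d>3$, use the domains $\Sigma_n\times(0,1)^{d-3}$ and let $\hat x$ refer to the first three coordinates.

\emph{Failure of} (SULE). With the Pauli matrices $\sigma_a$, consider on $\Ran P_n\otimes\mathbb C^2$ the operator
\[
B_n=\sum_{a=1}^3P_n\hat x_aP_n\otimes\sigma_a=\frac1{j+1}\sum_{a=1}^3J_a\otimes\sigma_a,\qquad j=N_n/2 .
\]
Its eigenvalues are $j/(j+1)$ and $-1$, with multiplicities $2j+2$ and $2j$. So it has signature $2$.

Suppose (SULE) holds for some $\zeta$. Fix $\delta>0$ and a maximal $\delta$-separated set $\{y_i\}$ in the unit sphere. A basis vector $\phi\in\Ran P_n$ is a unit vector supported in the $n$-th shell. For large $n$, (SULE) with small $\eps$ therefore forces $|x_\phi|\le2R_n$. It then shows that $\phi$ has norm at most $\e^{-c_\delta R_n^\zeta}$ outside the ball of radius $\delta R_n/2$ about $x_\phi$. So we can assign to $\phi$ an index $i$ such that the same bound holds outside $\{|\hat x-y_i|\le3\delta\}$.

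Let $Q_i$ project onto the span of the vectors with index $i$. There are only $N_n+1$ vectors in all, and the sets $\{|\hat x-y_i|\le3\delta\}$ have overlap bounded independently of $\delta$. By \eqref{overlap},
\[
\Big\lVert B_n-\sum_iQ_i\otimes(y_i\cdot\sigma)\Big\rVert\le C\delta+o(1)\qquad(n\to\infty).
\]
The second operator has eigenvalues $\pm1$ with equal multiplicities. For small $\delta$ and large $n$, $B_n$ would thus have signature $0$, a contradiction.

\emph{The lattice.} Keep only shells so far apart that no unit cube meets two of them. For $t>0$ let $\Pi_x=\one(\chi_xP_\E\chi_x>t^2)$ and $\Pi=\sum_x\Pi_x$. By \eqref{gauss}, the ranks of the $\Pi_x$ are bounded by an integer $m=m(t)$, and
\[
\norm{\chi_x(1-\Pi)P_n\chi_u}\le\min\big(t,C\e^{-c|x-u|^2}\big).
\]
By the Schur test we can fix $t$ so that $\norm{(1-\Pi)P_n}\le\frac1{100}$ for all $n$.

The spectrum of $\Pi P_n\Pi$ then lies in $\{0\}\cup[\frac12,1]$. By the Combes--Thomas estimate, its range projection $\tilde P_n$ satisfies $\norm{\chi_x\tilde P_n\chi_u}\le C\e^{-c|x-u|}$ uniformly in $n$. The $\tilde P_n$ live on disjoint sets of cubes. The polar part of $\Pi P_n$ maps $\Ran P_n$ unitarily onto $\Ran\tilde P_n$ and moves unit vectors by at most $\frac1{50}$. So the analogue of $B_n$ for $\tilde P_n$ still has signature $2$, and the argument above applies to the $\tilde P_n$.

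Finally, embed each $\Ran\Pi_x$ isometrically in $\ell^2(mx+\{0,\dots,m-1\}^d)$. This rescaling affects only the constants in (DL) and (SULE). The operator $1+\sum_n(E_n-1)\tilde P_n$ on $\ell^2(\Z^d)$ has the required properties.
\end{proof}

\section{Appendix A}

\begin{proof}[Proof of Lemma~\ref{commute}]
Write $X\equiv Y$ for $X-Y\in\Sm(Cr,C\tau)$, and let $N_\gamma=A_\gamma+\sum_{\gamma'\sim\gamma}A_{\gamma'}$, so that $A_\gamma\equiv A_\gamma N_\gamma$. Let $\gamma\sim\beta$ with $\gamma\ne\alpha$. Then $\gamma\not\sim\alpha$, and $\beta$ is the only common neighbor of $\alpha$ and $\gamma$. Hence
\[
0\equiv A_\alpha A_\gamma\equiv A_\alpha N_\alpha A_\gamma\equiv A_\alpha A_\beta A_\gamma .
\]
Using this and the absence of triangles, we get
\begin{align*}
A_\alpha A_\beta&\equiv A_\alpha A_\beta N_\beta\equiv A_\alpha A_\beta A_\alpha+A_\alpha A_\beta^2,\\
A_\alpha A_\beta&\equiv A_\alpha N_\alpha A_\beta\equiv A_\alpha^2A_\beta+A_\alpha A_\beta^2 .
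\end{align*}
Thus $A_\alpha^2A_\beta\equiv A_\alpha A_\beta A_\alpha$. Exchanging $\alpha$ and $\beta$ and taking adjoints gives $A_\alpha A_\beta^2\equiv A_\beta A_\alpha A_\beta$. Therefore $A_\alpha A_\beta\equiv A_\alpha A_\beta A_\alpha+A_\beta A_\alpha A_\beta$, and the right side is self-adjoint.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
(i) Let $X,Y$ be separated at $y$, and $\rho=\dist(X,Y)\ge2\ell_0$. If the unit cubes at $x,u\in\Z^d$ meet $X$ and $Y$, then $|x-u|\ge\rho/2$ and
\[
|x-u|\ge\ell(y)+\eta(|x-y|+|u-y|)\ge\ell(u).
\]
Summing \eqref{local} over such pairs gives $\norm{\chi_XP\chi_Y}_2^2\le C_\eta\,\e^{-\sigma(\rho/2)^\zeta}$. The claim follows for large $\ell_0$.

(ii) By \eqref{local}, $\chi_XP$ is Hilbert--Schmidt for bounded $X$. Since $\ell(x)=o(|x|)$, so is $\chi_{S_i(z)}P\chi_{S_j(z)}$ for $|i-j|\ge2$, for any number $k$ of sectors. Put $w_k=\sum_j\omega^j\chi_{S_j(z)}$. Then
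\[
[P,w_k]=\sum_{i,j}(\omega^j-\omega^i)\chi_{S_i(z)}P\chi_{S_j(z)}
\]
has essential norm at most $4\pi/k$. Since $\limsup_{|x|\to\infty}|w-w_k|\le\pi/k$, the essential norm of $(w-w_k)P$ is at most $\pi/k$. Letting $k\to\infty$ shows that $[P,w]$ is compact. So $PwP$ is unitary on $\Ran P$ modulo compact operators. For $k\ge4$, the operator $Pw_kP$ is at essential distance less than $1$ from it, and hence is Fredholm with the same index.
\end{proof}

\end{document}
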